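# EUFⁿ Is NP-Complete, and Simultaneous Iteration Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic EUFⁿ of Du, Chen, Hong and Dong adds terms $f^n(x)$ to equality with uninterpreted functions. Here $f$ is a composition of unary symbols and $n$ is a linear expression in integer unknowns. They showed that satisfiability is in 2NEXPTIME. We prove that it is NP-complete, and that exponents of polynomial bit length always suffice. This holds even when the iterated map is an arbitrary term in one variable, built from symbols of any arity. We also consider the simultaneous iteration of a tuple of terms, which models a counted loop with an arbitrary straight-line body. We prove that satisfiability for this larger logic is decidable and PSPACE-hard.

## 1 Introduction

In the theory of equality with uninterpreted functions (EUF), all that is known about a function is that equal arguments give equal results. Congruence closure decides conjunctions in polynomial time [16], and satisfiability of quantifier-free formulas is NP-complete. An EUF term, however, can only describe a fixed number of computation steps.

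Du, Chen, Hong and Dong [7] addressed this limitation with EUFⁿ, which has terms $(f_1\circ\cdots\circ f_k)^e(t)$ for unary symbols $f_i$ and linear exponents $e$. Their main theorem places satisfiability in 2NEXPTIME, through an exponential translation into existential Presburger arithmetic with divisibility (EPAD). EPAD is NEXPTIME-complete [1, 12], so even a polynomial translation would by itself give only a NEXPTIME bound.

We show that much less arithmetic is needed. Consider
$$f^m(x)=x\ \wedge\ f^n(x)=x\ \wedge\ f^k(x)\ne x. \tag{1}$$
This has a model exactly when $k$ lies *outside* the ideal of $\mathbb Z$ generated by $m$ and $n$. We prove that every EUFⁿ formula reduces to linear inequalities and non-membership conditions of this kind, and that such systems have small solutions.

The restriction to unary symbols can also be removed. We allow the iteration of a tuple of terms and call its length the *width*. Thus $z\mapsto g(z,f(z),y)$ has width one, and $(z_1,z_2)\mapsto(g(z_1,z_2),f(z_2))$ has width two. Every EUFⁿ formula has width one. Our contributions are the following two theorems.

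**Theorem 1 (Complexity).** *Satisfiability of formulas of width one, and in particular of EUFⁿ formulas, is NP-complete. A satisfiable formula of size $s$ has a model with $2^{\mathrm{poly}(s)}$ elements in which the integer variables have $\mathrm{poly}(s)$ bits. Hardness holds for conjunctions with one unary symbol and one integer variable.*

**Theorem 2 (Decidability).** *Satisfiability of formulas of arbitrary width is decidable and PSPACE-hard.*

Section 2 defines the logic, and Section 3 proves Theorem 1. Section 4 treats arbitrary width and applications, with the main step of Theorem 2 proved in Appendix A. Section 5 discusses related work, and Section 6 concludes.

## 2 The Logic

### 2.1 Syntax and Semantics

Formulas and terms are given by
$$\Psi::=t=t\mid e\le e\mid\neg\Psi\mid\Psi\wedge\Psi,\qquad t::=x\mid g(t,\dots,t)\mid\rho^e(t_1,\dots,t_w)_j .$$
Here $x$ is an uninterpreted constant, $g$ has positive arity, and $e$ is an affine form with integer coefficients in variables ranging over $\mathbb N$.

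A *loop* $\rho$ of width $w$ has $w$ *registers*. It assigns to each register $z$ a term $\rho_z$, built by function symbols from registers and register-free terms. The register-free terms may themselves contain iterations.

In an algebra $M$, a loop defines a map $M^w\to M^w$, and $\rho^e(\cdot)_j$ is the $j$-th coordinate of its $e$-th iterate. As in [7], only assignments that make all exponents nonnegative are admitted. Numbers are written in binary, and terms may be given as directed acyclic graphs (DAGs).

We write $t\theta$ for the substitution of a tuple of terms $\theta$ into $t$, so that $(t\theta)(\vec u)=t(\theta(\vec u))$.

### 2.2 Flat Instances

An *entry* is an equation $g(a_1,\dots,a_r)=b$ between elements. A *table* on a set $N$ is a set of entries over $N$ with pairwise different left sides. A *flat instance* consists of:

- a finite set $N$ of *names* and a table $T$ on $N$;
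- linear inequalities, including $e\ge0$ for every exponent $e$;
- equations $\rho^e(\vec x)=\vec y$, where $\vec x$, $\vec y$ and the maximal register-free subterms of $\rho$ consist of names.

A *solution* is an assignment satisfying the inequalities for which the equations hold in some algebra containing $N$ and $T$. Different names are thus different elements.

A *reduction* is a nondeterministic polynomial-time procedure such that an assignment solves the input if and only if it extends to a solution of some output.

Formulas reduce to flat instances. Name every register-free subterm and every coordinate of an iteration. Guess which names are equal and identify them. Guess the truth values of the inequalities. Reject if the Boolean structure is false or if two entries conflict.

The *free completion* $\widehat T$ of a table consists of the terms over $N$ containing no left side of an entry. An operation uses the table when it applies, and otherwise forms a new term. Evaluation is a homomorphism from $\widehat T$ to any algebra containing $T$.

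### 2.3 An Example

Different loops cannot simply be treated as independent unary functions. For instance,
$$(f\circ g)^n(f(x))\ne f\bigl((g\circ f)^n(x)\bigr)$$
is unsatisfiable, because the two loops are rotations of one word. On the other hand, $f^n(x)$ and $(g\circ f)^m(x)$ share their first step and then diverge.

Our algorithm removes the first kind of interaction by choosing one rotation of each word. It records the second kind in a small table. What remains are independent problems about single functions, such as (1).

## 3 The Decision Algorithm for Width One

### 3.1 Overview of the Algorithm

An *ideal system* is a conjunction of linear inequalities and constraints $b\notin(a_1,\dots,a_r)$, where $b$ and the $a_i$ are affine forms with integer coefficients. Such a constraint says that the value of $b$ is not in the ideal of $\mathbb Z$ generated by the values of the $a_i$.

The algorithm takes a flat instance through four steps:

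1. Replace the loops by primitive words, no two of which are rotations of each other.
2. Guess a table that separates these words.
3. Translate each resulting single-function problem into an ideal system.
4. Guess and check a small common solution of these systems.

### 3.2 Normalizing the Loops

A *context* is a term over $N$ and one register $\square$, in which $\square$ occurs and all maximal $\square$-free subterms are names. Contexts form a monoid under $CD=C[D]$, with identity $\square$. A *letter* is a context other than $\square$ that is not a product of two contexts other than $\square$.

**Lemma 3.** *Let $P,Q$ be letters, and let $s,t$ be terms that are not names. If $P[s]=Q[t]$, then $P=Q$ and $s=t$.*

*Proof.* For any context $C$, the occurrences of $t$ in $C[t]$ are exactly the positions of $\square$. So $C[t]$ and $t$ determine $C$.

Assume that $s$ is at least as large as $t$. An occurrence of $s$ in $Q[t]$ cannot lie strictly inside $t$, so $s=R[t]$ for a subcontext $R$ of $Q$. Then $Q=PR$, which forces $R=\square$. ∎

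Every context is therefore a unique word of letters. This word is computable in polynomial time: cut the maximally shared DAG at the nodes lying on all paths from the root to $\square$.

Similarly, a term that is not a name has a unique *spelling*. This is the word obtained by writing the term as $P[s]$, with $P$ a letter and $s$ not a name, and continuing with $s$ for as long as possible. Its length is at most the depth of the term.

Consider an equation $C^e(x)=y$, and guess whether $e=0$. The equation is trivial to handle if $e=0$, if $C=\square$, or if the loop is constant. Otherwise, let $W$ be the lexicographically least rotation of the primitive root of $C$. Write $W=\alpha\beta$ and $C=(\beta\alpha)^k$. Then
$$C^e=\beta\,W^{ke-1}\alpha .$$
Guess an extension of the table that evaluates $\alpha[x]$ to a name $x'$, and $\beta[y']$ to $y$ for some name $y'$. Replace the equation by $W^{ke-1}(x')=y'$.

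After this reduction, the loops form a set $\mathcal W$ of primitive words, no two of which are rotations of each other. The names $x,y$ in equations $W^e(x)=y$ are the *endpoints* of $W$.

### 3.3 Separating the Loops

**Definition 4.** A *separator* consists of a table $T'\supseteq T$ on a set $N'\supseteq N$, and sets $Z_W\subseteq X_W\subseteq N'$ for $W\in\mathcal W$. The elements of $Z_W$ are called *ports*. We require:

- **(a)** $X_W$ contains the endpoints of $W$. For $x\in X_W\setminus Z_W$, the table $T'$ evaluates $W[x]$ to an element $x^+\in X_W$.
- **(b)** The sets $Z_W$ are disjoint from each other and from $N$. No port is an argument of an entry of $T'$.

The *unary problem* of $W$ asks for a set $U_W\supseteq X_W$ and a map $F_W:U_W\to U_W$. The map must satisfy $F_W(x)=x^+$ for $x\in X_W\setminus Z_W$, and $F_W^e(x)=y$ for each equation $W^e(x)=y$.

**Lemma 5 (Separation).** *An assignment satisfying the inequalities is a solution if and only if it solves all unary problems of some separator. The separator can be chosen of polynomial size.*

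*Proof.* Suppose that the unary problems are solved. Take the sets $U_W\setminus X_W$ disjoint from each other and from $N'$. For each $u\in Z_W\cup(U_W\setminus X_W)$, add to $T'$ a copy of the maximally shared DAG of $W$. In this copy, $\square$ is $u$, the root is $F_W(u)$, names are themselves, and inner nodes are fresh.

Every new entry has as an argument either $u$ or an inner node of its copy. These elements are arguments nowhere outside that copy. Within a copy, left sides differ by maximal sharing. We therefore obtain a table. In any total extension of it, $W$ acts as $F_W$ on $U_W$, so the equations hold.

Conversely, let $M$ be a model. Let $h$ bound the depths of the contexts in $\mathcal W$, and put $L=4h$. Consider a finite table $T_1\supseteq T$ contained in $M$, on a set $N_1$.

In $\widehat T_1$, the $W$-orbit of an endpoint either stays in $N_1$ or has a first element $q\notin N_1$. In the second case, call $(W,q)$ an *exit*. The orbit then continues through the distinct terms $W^j[q]$. The depth of $q$ is at most that of $W$, whereas $W[q']$ is deeper than $W$ for every $q'\notin N_1$. Hence, for exits of $W$,
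$$W^i[q]=W^j[q']\ \Longrightarrow\ i=j\text{ and }q=q'. \tag{2}$$

We form a candidate separator. The set $X_W$ consists of the orbit elements in $N_1$ and the terms $W^j[q]$, for exits $(W,q)$ and $0\le j\le L$. The ports are the terms $W^L[q]$. The table $T'$ is $T_1$ together with the entries that build the ports and their subterms. Condition (a) holds by construction.

*The candidate satisfies (b).* It suffices to show that if $W^L[q]$ is a subterm of $V^L[q']$, then the exits $(W,q)$ and $(V,q')$ coincide.

The first term is deeper than $q'$, so it equals $RV^j[q']$ for a subcontext $R$ of $V$. Compare spellings. Both $R$ and the spelling of $q'$ have at most $h$ letters. So the words $W^L$ and $V^j$ overlap in at least $L-2h=2h$ letters.

By the Fine–Wilf theorem [9], a word with periods $m,m'$ and length at least $m+m'$ has period $\gcd(m,m')$. Since $W$ and $V$ are primitive, they are rotations of each other, and hence equal.

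The overlap contains a whole block $W$ of $W^L$. A primitive word occurs in its own powers only at block boundaries, so the blocks are aligned. Removing the letters up to a common boundary gives $W^i[q]=W^{i'}[q']$. By (2), $q=q'$.

*Improving the candidate.* If evaluation in $M$ is injective on every $X_W$, then $M$ with the map $W$ solves the unary problem of $W$, and we are done. Otherwise, let $T_2$ be the image of $T'$ in $M$. We claim that $T_2$ has fewer exits than $T_1$.

By (2), the exits of $W$ correspond to the classes of endpoints with infinite orbits, where two endpoints are equivalent if their orbits meet. The homomorphism $\widehat T_1\to\widehat T_2$ preserves finiteness of orbits and meetings of orbits. It also identifies two different elements of some $X_W$. One of them is outside $N_1$, and so has an infinite orbit. If the other belongs to a different infinite class, the two classes merge. If it belongs to the same class or has a finite orbit, the infinite orbit becomes finite. This proves the claim.

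Start with $T_1=T$ and repeat. Initially there are at most twice as many exits as equations. Each round adds at most $L+1$ copies of a context for each exit. The process therefore ends with a separator of polynomial size. ∎

### 3.4 A Single Function

**Lemma 6.** *Let $X$ be a finite set. The problem of finding $U\supseteq X$ and $F:U\to U$ that satisfy given equations $F^e(x)=y$, with $x,y\in X$, reduces to ideal systems.*

*Proof.* Guess disjoint sets $X_1,\dots,X_m\subseteq X$, whose elements we call *cyclic*. On the other elements, guess an acyclic partial map $\mathrm{next}$ with values in $X$. Introduce a length $\ell_x\ge1$ for each $x$ in its domain, and a phase $\phi_x\ge0$ for each cyclic $x$.

For an equation $F^e(x)=y$, follow $\mathrm{next}$ from $x$ to the first element $x'$ that equals $y$ or is cyclic. Reject if there is none. Let $\Lambda$ be the sum of the lengths passed.

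- If $y$ is not cyclic, require $x'=y$ and $e=\Lambda$.
- If $y\in X_j$, require $x'\in X_j$ and $e\ge\Lambda$. Append $\phi_{x'}+e-\Lambda-\phi_y$ to a list $\vec a_j$.

Finally, require $\phi_x-\phi_y\notin(\vec a_j)$ for all distinct $x,y\in X_j$.

Given $(U,F)$, let the $X_j$ be the nonempty intersections of $X$ with cycles. Let $\mathrm{next}(x)$ be the next element of $X$ on the orbit of $x$, and use the actual distances and positions. The length of the $j$-th cycle divides every member of $\vec a_j$ and none of the phase differences. So the system holds.

Conversely, take a solution of the system. Let $d_j$ be the positive generator of $(\vec a_j)$, or any number exceeding all phases if this ideal is zero. Place $x\in X_j$ at $\phi_x$ on the cycle $\mathbb Z/d_j\mathbb Z$. These positions are distinct. Join $x$ to $\mathrm{next}(x)$ by a fresh path of length $\ell_x$, and send the remaining elements to a fresh fixed point. All equations hold. ∎

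The phases are not required to be smaller than the cycle length. This is why the cycle length does not occur in the system.

### 3.5 Small Solutions of Ideal Systems

**Lemma 7.** *An ideal system that has a solution in $\mathbb N^k$ has one of polynomial bit length.*

*Proof.* Call a number or vector *small* if it has polynomial bit length.

*Removing the inequalities.* The polyhedron defined by the inequalities and nonnegativity is the sum of a polytope with small vertices and a cone with small integer generators [17, Theorem 10.2]. By Carathéodory's theorem, a given solution is $v+\sum_j\mu_jy_j$, with $v$ in the polytope, $\mu_j\ge0$, and at most $k$ generators $y_j$.

The point $u=v+\sum_j(\mu_j-\lfloor\mu_j\rfloor)y_j$ is a small integer point of the polyhedron. Substitute $u+\sum_jx_jy_j$ for the variables. The inequalities now hold for all nonnegative integer vectors $\vec x$. Only the non-membership constraints remain, and they have a solution $\vec x^{\,*}$.

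*Two kinds of constraints.* Write $v_p$ for the $p$-adic valuation, with $v_p(0)=\infty$. We have $b\notin(\vec a)$ exactly when $v_p(b)<\min_iv_p(a_i)$ for some prime $p$, which we call a *witness*.

Call a constraint *loose* if there is a rational point at which all $a_i$ vanish and $b$ does not. Otherwise call it *tight*. For a tight constraint, either $b$ or the constant $1$ is a rational combination of the $a_i$. By Cramer's rule, there is a small integer $\Delta\ge1$ with $\Delta b\in(\vec a)$ at every integer point. Every witness divides $\Delta$, and so is small. Let $\Pi$ contain one witness at $\vec x^{\,*}$ for each tight constraint.

*Tight constraints.* Fix $p\in\Pi$. Homogenize with a variable $x_0$, and let $f_1,\dots,f_m$ list all forms of the system and all coordinates. When some $f_i$ is expressed in a basis chosen from this list, the coefficients are quotients of minors. Hence the nonzero coefficients have valuations in $[-H,H]$, with $H$ polynomially bounded.

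Consider the rational points $\xi$ with $\xi_0=1$ at which the $f_i$ have the same zeros, and the same order of valuations, as at $(1,\vec x^{\,*})$. All these valuations are nonnegative. Choose $\xi$ so that the sum of the finite ones is least.

Suppose that two consecutive finite valuations satisfy $s'\ge s+H+2$. Call a form *high* if its valuation is at least $s'$, and *low* otherwise. Choose high forms that are a basis of the span of the high forms, and extend them by low forms to a basis of all forms. Move $\xi$ by dividing the values of the high basis forms by $p$ and keeping the other basis values.

Every high form is then divided by $p$. Every low form changes by a number of valuation at least $s'-1-H>s$, so it keeps its valuation. Rescaling by a $p$-adic unit restores $\xi_0=1$. This contradicts minimality.

All finite valuations at $\xi$ are therefore less than $E=m(H+1)$. Thus $\vec x\equiv(\xi_1,\xi_2,\dots)\pmod{p^E}$ implies every constraint that $p$ witnesses at $\vec x^{\,*}$. The modulus $p^E$ is small.

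*Loose constraints.* Gaussian elimination gives a small rational point $\eta$ with $\vec a(\eta)=0$ and $b(\eta)\ne0$. Choose a prime $q\notin\Pi$ that divides no denominator of $\eta$ and does not divide the numerator of $b(\eta)$. Use different primes for different constraints. Only polynomially many primes are excluded, so $q$ can be taken small. The congruence $\vec x\equiv\eta\pmod q$ implies the constraint.

The Chinese remainder theorem gives a small nonnegative solution of all these congruences. ∎

### 3.6 Correctness and Complexity

*Proof of Theorem 1.* Sections 2.2 and 3.2 and Lemmas 5 and 6 reduce a formula to an ideal system. By Lemma 7, we can guess a solution of polynomial bit length, and Euclid's algorithm checks it. For this solution, the constructions in Lemmas 6 and 5 give a model of size $2^{\mathrm{poly}(s)}$.

For hardness we use the classical encoding by incongruences [20]. Given a 3-CNF formula, assign the $i$-th prime $p_i$ to its $i$-th variable, and read $n\bmod p_i$ as a truth value. Forbid the residues $2,\dots,p_i-1$ modulo $p_i$. For each clause, forbid the falsifying residue modulo the product of its primes.

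Express each condition $n\not\equiv r\pmod m$, using a fresh constant $x$, by
$$f^m(x)=x\ \wedge\ f^n(x)\ne f^r(x).$$
These literals imply the incongruence. Conversely, if all incongruences hold, then disjoint cycles of the lengths $m$ form a model. ∎

**Corollary 8.** *No formula of width one defines the relation $m\mid n$, even with auxiliary variables and symbols. If divisibility atoms between affine forms are added to the logic, satisfiability at width one is NEXPTIME-complete.*

*Proof.* The conditions $n_i\ge2$, $n_i\mid n_{i+1}$ and $n_i+1\mid n_{i+1}$ force $n_k\ge2^{2^k}$ [12]. Disjoint copies of a defining formula would express them in polynomial size, contradicting Theorem 1.

For the second statement, guess the truth values of the divisibility atoms and carry them through the reduction. The constraint $b\notin(\vec a)$ says that some $d\ge1$ divides every $a_i$ but not $b$. We thus obtain an EPAD formula of polynomial size. Both bounds now follow from the NEXPTIME-completeness of EPAD [1, 12]. ∎

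## 4 Extensions and Applications

### 4.1 Loops of Arbitrary Width

A *problem* is a flat instance that may also contain ground equations and disequations, compound ground subterms in its loops, and a quantifier-free formula of arithmetic with divisibility. Its width is the largest width of its loops, or zero if it has none.

**Proposition 9 (Width reduction).** *For every solvable problem $I$ of width $w\ge1$, there is a solvable problem $I'$ of smaller width, all of whose solutions restrict to solutions of $I$. The size of $I'$ is bounded by a computable function of the size of $I$.*

The proof is in Appendix A.

*Proof of Theorem 2.* Let $I$ be a flat instance. Applying Proposition 9 repeatedly gives a computable bound with the following property. If $I$ is solvable, then some satisfiable EPAD formula within the bound has only solutions that solve $I$.

List all EPAD formulas within the bound. Decide which are satisfiable [2, 13], and find one solution of each by enumeration. Test these finitely many assignments on $I$ by expanding the loops and applying congruence closure. The instance is solvable exactly when one test succeeds.

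For hardness, take a deterministic polynomial-space machine with a unique accepting configuration, and encode configurations as bit vectors. Assert $\mathbf0\ne\mathbf1$ and the four entries that make a binary symbol act as NAND on $\{\mathbf0,\mathbf1\}$. One machine step is then a loop $\rho$ of polynomial size. Adding $\rho^n(\text{initial})=\text{accepting}$ gives a formula that is satisfiable exactly when the machine accepts. ∎

Nested iteration, as in $(f^m)^n(x)$, cannot be admitted. It makes every polynomial with natural coefficients available as an exponent. For a fresh $x$, the literals $f^a(x)=f^{a+1}(x)$ and $f^b(x)\ne f^{b+1}(x)$ are jointly satisfiable exactly when $b<a$. Hilbert's tenth problem therefore reduces to satisfiability with nested iteration.

### 4.2 Verification of Uninterpreted Programs

Consider uninterpreted programs built from assignments, assumptions, assertions, conditionals and counted loops. A counted loop repeats a sequence of assignments $e$ times, where $e$ is a linear expression in natural-number inputs.

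In static single assignment form, each loop contributes one equation $\rho^e(\vec x)=\vec y$. Failure of an assertion is thus expressed by a formula of polynomial size. By Theorem 2, safety of these programs is decidable, whatever the arities of their symbols. By Theorem 1, it is coNP-complete when each loop updates only one variable, apart from temporaries local to an iteration. Hardness already holds without loops.

## 5 Related Work

Du et al. [7] introduced EUFⁿ, identified the role of greatest common divisors, and proposed the application to uninterpreted programs. We do not use their conditional congruence graphs. Other decidable classes of such programs appear in [10, 15]. Comon [5] decided unification of terms with integer exponents. That problem concerns the free term algebra, whereas our equations may create cycles.

Replacing the unnamed paths of a single function by their lengths is standard in the analysis of lists [3], and Bozga and Iosif [4] connect cyclic lists with divisibility. Unique factorization of contexts is known from work on Herbrand equalities; see [18]. Choosing primitive representatives and applying Fine–Wilf is also the starting point of Lohrey and Weiß [14] for power words in free groups.

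The closest result to Lemma 7 is that of Défossez, Haase, Mansutti and Pérez [6]. They obtain small solutions for integer programs that compare gcds with constants, as part of a study of increasing divisibility systems. Our proof follows the local-to-global pattern of their work and of Lipshitz [13]. For a single prime, Guépin, Haase and Worrell [11] proved an NP bound for linear constraints with valuations.

Appendix A uses reduced ground rewriting systems [19], and the idea of Ehrenfeucht and Rozenberg [8] of factoring a morphism through fewer variables.

## 6 Conclusion

Satisfiability for EUFⁿ is NP-complete, as it is for EUF, and the same holds for the iteration of arbitrary terms in one variable. Simultaneous iteration remains decidable. Its exact complexity is left open: we prove PSPACE-hardness for unbounded width, but no matching upper bound.

## Appendix A. Proof of Proposition 9

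Fix a solution of $I$. A quantity is *bounded* if it is at most a computable function of the size of $I$ and of the parameters already chosen. A loop is *narrow* if its width is less than $w$.

We cut the runs of width $w$ into boundedly many segments. We then remove each segment that is short, or that can be simulated by a narrow loop or by another segment. Finally, we show that the remaining segments can be inserted into a model of the narrow equations.

### A.1 Normal Forms

An algebra is *$K$-free* if every element outside $K$ is the result of exactly one entry, and unfolding these entries always terminates. The resulting term over $K$ is the *normal form* of the element. An element is *below* another if its normal form is a subterm of the other's, possibly the whole term. An $N$-free algebra is $K$-free for every $K\supseteq N$.

We use two observations about a $K$-free algebra.

**Descent.** Let a loop over $K$ start in $K$, with states $\vec z_0,\vec z_1,\dots$, and let $\mu$ be a term over $K$ and its registers. An element outside $K$ that is below $\mu(\vec z_i)$ is the value of a subterm of $\mu$ at time $i$, or of a subterm of the loop at an earlier time. This follows by unfolding the unique entries.

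**Matching.** Suppose that $t(\vec z)=t'(\vec u)$, for terms over $K$. Suppose also that no subterm of $t$ containing a variable has its value in $K$, and that all variables in $t'$ occur deeper than the depth of $t$. Then the normal form of each $z_i$ occurring in $t$ arises by substituting the normal forms of $\vec u$ into a term over $K$ that is no deeper than $t'$.

Indeed, the normal form of $t'(\vec u)$ arises by replacing some subterms of $t'$ by elements of $K$ and then substituting. The normal form of $z_i$ occurs in it at a smaller depth than all substituted variables.

**Lemma A.1.** *Suppose that ground equations $t_i=a_i$ over $K$, with $a_i\in K$, hold in an algebra $A_0\supseteq K$. Then they hold in a $K$-free algebra $A$ that has a homomorphism to $A_0$ fixing $K$. Every entry of $A$ with result in $K$ is the last step in evaluating some $t_i$.*

*Proof.* Start with the rules $t_i\to a_i$. While a left side contains the left side of another rule, rewrite it. A rule whose left side is a name must be $a\to a$, since it holds in $A_0$; delete it. This process ends with an equivalent terminating system without overlaps. Its irreducible terms form $A$. ∎

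### A.2 Segments

**Preparing the loops.** Name the ground subterms of $I$ by their values in the given model. Replace each loop by a power $\rho^P$ for which the relation "$z'$ occurs in the term of $z$" is transitive. Such a power exists because every relation on a finite set has an idempotent power. To make the replacement, write the exponent as $Pe+r$ with $r<P$, and name the state after $r$ steps. Then replace every register with $\rho_z=z$ by the name it holds.

Call a register $z$ *top* if $\rho_z$ contains $w$ registers. If a loop has no top register, the registers of each $\rho_z$ form a narrow loop. Its equation then follows from ground equations and narrow equations with exponent $e-1$, or from $e=0$. Make this replacement, and call the remaining loops of width $w$ *wide*.

By transitivity, the non-top registers of a wide loop form a narrow loop. Also, there is no cycle of *copies* $\rho_z=z'$. Hence all registers in $\rho^a$ occur at depth at least $\lfloor a/w\rfloor$.

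A subterm of a wide loop is a *spine term* if it contains a top register, and a *side term* otherwise. Their values at the state $\vec z_i$ are the *spine values* and *side values* at time $i$.

Let $N$ be the set of names, and let $h\ge1$ bound the depth of the loops. By Lemma A.1, take an $N$-free model $M$ in which boundedly many entries have their result in $N$.

Put $K_0=N$. Obtain $K_{D+1}$ from $K_D$ by adding the results of entries with all arguments in $K_D$, and the arguments of entries with result in $K_D$. The size of $K_D$ is bounded in terms of $D$. The *table of $K_D$* consists of all entries of $M$ within $K_D$.

**Cutting the runs.** A state is *critical* if some spine value at it lies in $N$. The first and last states of each wide equation are critical. If $\vec z_i$ is critical and $i\ge1$, then some top register has its value in $K_h$. Hence $\vec z_{i-1}$ lies in $K_{2h}$, and $\vec z_i$ lies in $K_{3h}$. So each run has boundedly many critical states.

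A *segment* is the part of a run from one critical state to the next. It is determined by its loop and its first state.

For a wide equation, let $\Lambda_1$ be the time at which the run first reaches its final state. Let $\Lambda_2$ be the return time to that state, if there is one. Both are sums of boundedly many segment lengths. The equation therefore follows from the equations of its segments and one of the constraints
$$e=\Lambda_1,\qquad\qquad e\ge\Lambda_1\ \wedge\ \Lambda_2\mid e-\Lambda_1 .$$

We count time from the start of each segment. In a segment of length $\ell$, the following holds for $N$-normal forms.

> **(S)** If $0<i$ and $i+2\le i'<\ell$, every spine value at time $i$ is strictly below every spine value at time $i'$.

This is because each spine term occurs in the term of a top register, and each such term contains all registers. For the same reason, all values at a bounded distance from either end of a segment lie in $K_D$ for a bounded $D$.

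**Stages.** A *stage* consists of:

- a number $D\ge h$ and arithmetic constraints;
- narrow equations over $K_D$, of depth at most $D$;
- a set of *active* segments, each with a *cut equation* $\rho^e(\vec z_0)=\vec z_e$, where $e<\ell$ and $\ell-e$ is bounded.

In equations and constraints, lengths and cuts are treated as variables, while the states are fixed tuples of names. We maintain two conditions.

1. The equations and constraints hold in $M$. In any algebra containing the table of $K_D$, they imply $I$.
2. For each active segment, all values at times $0$ and $e-w-2,\dots,e-1$ lie in $K_D$. One of the narrow equations takes its non-top registers from time $0$ to time $e-w-2$.

To *discharge* a segment is to pass to a stage of bounded size in which it is no longer active. A segment of bounded length can be discharged by enlarging $D$ and fixing its length. Doing so, and putting $e=\ell-1$ for the other segments, gives an initial stage.

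There are boundedly many segments, so all later stages have bounded size. At each stage we may assume that the active segments are *long*, meaning longer than a bounded threshold large enough for the arguments below.

### A.3 Thin States

A *$D$-term* is a term of depth at most $D$ over $K_D$ and variables. Two terms are *identical* if they agree after their maximal ground subterms are evaluated in $M$. Identical $D$-terms are equal in every algebra containing the table of $K_{2D}$.

A state is *$E$-thin* if it equals $\theta(\vec u)$, where $\theta$ is a tuple of $E$-terms in fewer than $w$ variables and $\vec u$ is a tuple in $M$.

**Lemma A.2.** *If two non-identical $D$-terms agree at $\vec u$, then some coordinate of $\vec u$ is the value of a $3D$-term in the others.*

*Proof.* If a non-ground subterm has its value in $K_{2D}$, then some coordinate lies in $K_{3D}$. Otherwise, take a minimal pair of non-identical subterms with equal values. Neither is ground. They cannot both be compound, since their common value is the result of only one entry. So one of them is a variable. It does not occur in the other, because unfolding terminates. ∎

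**Lemma A.3.** *Given $E$ and $c$, there is a bounded $B$ such that a long segment whose states at times $c+1,\dots,B$ are all $E$-thin can be discharged.*

*Proof.* Call a subset of $[0,B]$ *dense* if its density is at least the reciprocal of a bounded number. No bound below depends on $B$, which is chosen last.

By the pigeonhole principle, a single $\theta$ gives $\vec z_i=\theta(\vec u_i)$ for all $i$ in a dense set $X$. Drop the variables that do not occur in $\theta$. Choose $a_0$ so that for $a\ge a_0$ the registers in $\rho^a$ occur deeper than the depth of $\theta$.

Among boundedly many translates $X-ja_0$, two have a dense intersection. So for one bounded $a\ge a_0$ and a dense set of times $i$,
$$\theta(\vec u_{i+a})=\rho^a\theta(\vec u_i).$$
Follow the path to a variable of the left side on both sides at once. If the path meets a value in $N$, or a ground subterm on the right, then the variable has its value in $K_{D'}$ for a bounded $D'$. Otherwise its value is that of a subterm on the right.

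Thus $\vec u_{i+a}=\sigma(\vec u_i)$, with $\sigma$ from a bounded set of narrow loops. Fix one $\sigma$ that works on a dense set.

If $\rho^a\theta$ and $\theta\sigma$ are not identical, apply Lemma A.2 and the pigeonhole principle. This eliminates one variable from $\theta$ on a dense set, and we start again. With no variables left, the two tuples are necessarily identical. So after at most $w$ rounds we obtain an identity $\rho^a\theta=\theta\sigma$, and a time $i\le B$ with $\vec z_i=\theta(\vec u)$.

Write $e=i+aq+r$ with $0\le r<a$, and put $\vec v=\sigma^q(\vec u)$. The states $\theta(\vec u)$ and $\theta(\vec v)$ are near the ends of the segment. Hence $\vec u$ and $\vec v$ lie in $K_{D'}$ for a bounded $D'$. The cut equation follows from a bounded table, the narrow equation $\sigma^q(\vec u)=\vec v$, and the constraint $e=i+aq+r$, where $q$ is a new variable. ∎

### A.4 Ports

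Let $c$ be two more than the number of subterms of the wide loops. Choose a bounded $E$ large enough that every tuple called thin below is $E$-thin. The size required depends only on $D$, $c$, $h$ and $w$.

Apply Lemma A.3 with $E+ch$ in place of $E$. A segment that it does not discharge has a bounded time $\tau\ge1$ such that $\vec z_{\tau+c}$ is not $(E+ch)$-thin. Then none of $\vec z_\tau,\dots,\vec z_{\tau+c}$ is $E$-thin. In particular, no coordinate of $\rho$ is ground. By Lemma A.2, no subterm containing a register has its value in $K_D$ at these times.

The *port* $p_s$ of such a segment $s$ is the value of a fixed top register at time $\tau+c$. Its *prefix* consists of the times $0,\dots,\tau+c$.

In a $K_D$-free algebra, a *narrow value* is the value of a $D$-term at a state of a narrow loop of $D$-terms started in $K_D$. By descent, everything below a narrow value is a narrow value.

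**Lemma A.4.** *Let $A$ be $K_D$-free, and suppose that the values in the prefix of $s$ have the same normal forms in $A$ as in $M$. Then no top register holds a narrow value of $A$ at time $\tau+1$.*

*Proof.* Suppose that $\rho_z(\vec z_\tau)=\mu(\vec u_j)$, for a top register $z$ and a narrow run $(\vec u_j)$. Unfold the right side for $w(h+1)$ steps, or back to time $0$ if that comes first. Registers at time $0$, and registers on a cycle of copies, hold elements of $K_D$. Replace them by those elements.

Every remaining variable occurs at depth greater than $h$, because $w$ consecutive copies enter a cycle of copies. By matching, the normal forms of $\vec z_\tau$ are an instance of a tuple of terms of bounded depth in fewer than $w$ variables. Evaluating in $M$ shows that $\vec z_\tau$ is thin, a contradiction. ∎

Take $A=M$, and apply descent with respect to $N$ to the side values of the original wide runs. This gives:

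> **(P)** In $M$, no spine value of $s$ at a time $i$ with $\tau<i<\ell$ is a side value of any wide run.

**Lemma A.5.** *If $p_s$ is a spine value in the prefix of another active segment $s'$, then $s$ can be discharged.*

*Proof.* Let $s'$ have loop $\sigma$, states $\vec u_i$ and length $\ell'$. We have $\rho_z^c(\vec z_\tau)=\mu(\vec u_{j_0})$, for a top register $z$ and a bounded $j_0$.

Put $m=w(ch+1)$. If $j_0\le m$, then $p_s\in K_E$, and $\vec z_{\tau+c}$ is thin. So $j=j_0-m\ge1$. Matching gives $\vec z_\tau=\theta(\vec u_j)$, with $\theta$ over $K_D$ of depth at most $(m+1)h$.

Since $\vec z_\tau$ is not thin, $\theta$ contains all $w$ variables and has no ground coordinate. For the same reason, Lemma A.2 shows that $\rho_z^c\theta$ and $\mu\sigma^m$ are identical.

Each term $\rho_z^i\theta$, for $1\le i\le c$, is therefore identical to $\nu\sigma^k$ for some $k$ and some subterm $\nu$ of $\sigma$. Two indices $i<i+a$ have the same $\nu$. Their exponents are $k$ and $k+b$, where $b>0$ by comparison of depths. Thus
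$$\rho_z^i(\rho^a\theta)=\nu\sigma^{k+b}=\rho_z^i(\theta\sigma^b).$$
All registers occur in $\rho_z^i$, so $\rho^a\theta=\theta\sigma^b$. We obtain the identities
$$\rho^{aq}\theta=\theta\sigma^{bq}\qquad(q\ge0). \tag{3}$$

We next show that the two segments end at nearly the same value of $q$.

First let $\nu$ be a spine term of $\rho$ with value in $N$ at time $\ell$. The term $\nu\rho^{\ell-\tau}\theta$ contains all variables. For $aq\ge\ell-\tau+2$, it occurs in $\rho_z^{aq}\theta$ at depth at least $aq-(\ell-\tau)-1$. Once this exceeds the depth of $\theta$, (3) makes it a subterm of $\sigma^{bq}$. Its value is then a spine value of the run of $\sigma$ at a time between $j$ and $j+bq$. Hence $\ell'\le j+bq$.

Now let $\nu'$ be a spine term of $\sigma$ with value in $N$ at time $\ell'$, and put $t=\nu'\sigma^{\ell'-j}$. Suppose that $b(q-1)>\ell'-j$. Then $t$ occurs in
$$\rho_z^a\theta\sigma^{b(q-1)}=\rho_z^{aq}\theta .$$
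Since $s'$ is long, $t$ has a subterm $\sigma^i_u$, where $u$ is top, $i$ exceeds the depth of $\theta$, and $j+i$ lies after the prefix of $s'$ and before $\ell'$. Neither $t$ nor $\sigma^i_u$ is a subterm of $\theta$. So $t=\nu\rho^k\theta$, for a subterm $\nu$ of $\rho$ and some $k\le aq$.

If $\nu$ were a side term, then $\sigma^i_u(\vec u_j)$ would be a side value, contradicting (P) for $s'$. Thus $\nu$ is a spine term, and $\ell\le\tau+aq$.

It follows that $(\ell-\tau)/a$ and $(\ell'-j)/b$ differ by a bounded amount. Choose $q$ so that $\tau+aq$ and $j+bq$ precede the respective cuts by bounded amounts. Move the cut of $s'$ to $j+bq$. By (3), both old cut equations follow from the new one, a bounded table, and linear constraints in $q$. Finally, restore condition 2 for $s'$ by enlarging $D$ and adding a narrow equation. ∎

### A.5 Inserting the Remaining Segments

Discharge segments until none of the preceding cases applies, and put $K=K_D$. The problem $I'$ has the names $K$ and contains:

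- the table of $K$, the narrow equations, and the arithmetic constraints;
- the constraint $e\ge\tau+c+w+3$ for each active segment;
- all literals $t=a$ and $t\ne a$ that hold in $M$, where $a\in K$ and $t=\nu\rho^i(\vec z_0)$ expresses a value in the prefix of an active segment.

This problem has bounded size and width less than $w$, and $M$ satisfies it.

Take any solution of $I'$, and write $\hat e$ for the new value of a cut $e$. By condition 1, it suffices to build an algebra containing the table of $K$ that satisfies the narrow equations and the cut equations.

Let $A$ be the $K$-free model of $I'$ given by Lemma A.1. The homomorphism in that lemma ensures that the disequations hold. By induction on terms, all prefix values have the same normal forms in $A$ as in $M$. Run each active segment in $A$ for $\hat e$ steps.

**Step 1: ports are private.** Let $Y$ consist of $K$ and all values used in evaluating the equations of $I'$. By Lemma A.1 and $K$-freeness, an entry with result in $Y$ has all its arguments in $Y$.

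We claim that $p_s\notin Y$. By Lemma A.4, it is not a narrow value. By (P) and Lemma A.5, it does not occur in the prefix of another active segment. In its own prefix, spine values in $K$ occur only before time $\tau$. By (S) and condition 2, $p_s$ is not a spine value at those times. This proves the claim.

Consequently, all spine values of $s$ after its prefix lie outside $Y$ and above $p_s$. They also satisfy the analogue of (S) in $A$.

Moreover, $p_s$ is not a spine value of another active segment $s'$ after the prefix of $s'$. If it were, $p_{s'}$ would be below $p_s$, in $A$ and hence in $M$. By descent and (P), $p_{s'}$ would then be a spine value in the prefix of $s$, and Lemma A.5 would apply.

Thus, in all the runs under consideration, elements above $p_s$ occur only as spine values of $s$, at times at least $\tau$.

**Step 2: the last two steps map to $M$.** A value at time $\hat e-i$ in $A$ has a *counterpart*, namely the value of the same term at time $e-i$ in $M$. For $1\le i\le w+2$, side values equal their counterparts, by condition 2. We show that spine values at times $\hat e-2$ and $\hat e-1$ that are equal in $A$ have equal counterparts.

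We need the following fact about a substitution $\sigma$ in $k$ variables:
$$t\sigma^m=t'\sigma^m\ \Longrightarrow\ t\sigma^k=t'\sigma^k. \tag{4}$$
This is clear if $\sigma$ identifies no two distinct terms. Otherwise, a first disagreement between two such terms gives a variable $z$ and a term $r$ without $z$ such that $z\sigma=r\sigma$. Then $\sigma=\alpha\beta$, where $\alpha$ replaces $z$ by $r$, and $\beta$ is $\sigma$ restricted to the other variables. Apply induction to $t\alpha$, $t'\alpha$ and the substitution $\beta\alpha$ in $k-1$ variables. Then apply $\beta$. This proves (4).

The *skeleton* $\bar t$ of a term is obtained by replacing each maximal subterm without top registers by a constant $*$. Taking skeletons commutes with substituting $\rho$.

Express two equal spine values as terms $t,t'$ in the state at time $\hat e-2$. Unfold them to terms $t\rho^m,t'\rho^m$ in the state at time $\tau+1$, and descend through both at once. All spine values involved lie outside $K$. So two compound spine terms with equal values have the same symbol and equal arguments.

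A spine term cannot be paired with a side term, by Lemma A.4. Nor can a top register be paired with a different spine term. A spine term from a later time has its value strictly above that register. A spine term from time $\tau+1$ would make $\vec z_{\tau+1}$ thin, by Lemma A.2.

Hence $\bar t\bar\rho^m=\bar t'\bar\rho^m$. By (4), $t\rho^w$ and $t'\rho^w$ already have the same skeleton. Their corresponding side subterms have equal values in $A$, and these values equal their counterparts. So the counterparts of the two spine values are equal.

We obtain a well-defined counterpart map $\kappa$, with values in $K$, on the spine values of the last two steps. Extend it by the identity on $K$.

**Step 3: closing the runs.** Collect the table of $K$ and all entries used by the narrow equations and the active runs. Let $U$ consist of the elements in these entries that lie above the final value of a top register. By Step 1, they are spine values of the last step. Let $\pi$ be $\kappa$ on $U$ and the identity elsewhere. We claim that applying $\pi$ to the entries gives a table.

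Take entries $g(\vec a)=b$ and $g(\vec a')=b'$ with $\pi\vec a=\pi\vec a'$ and $\vec a\ne\vec a'$. We may assume that $a_i\in U$ for some $i$. Then $b\in U$, and the first entry belongs to the last step of some segment $s$. Hence $g(\kappa\vec a)=\pi b$ is in the table of $K$. There are three cases.

- If $\vec a'$ also meets $U$, then $g(\kappa\vec a')=\pi b'$. Since $\kappa\pi=\kappa$, we have $\kappa\vec a=\kappa\vec a'$, and so $\pi b=\pi b'$.
- If $\vec a'$ lies in $K$, then $\vec a'=\kappa\vec a$, and the table of $K$ gives $b'=\pi b$.
- Otherwise, $\vec a'=\pi\vec a$ contains a spine value of $s$ at time $\hat e-1$. By Step 1, the second entry belongs to the last two steps of $s$. Its argument $\pi a_i\in K$ is then a side value, both in $A$ and in $M$. But $\pi a_i$ is a spine value of $s$ in $M$ at time $e-1$. This contradicts (P).

This proves the claim. Extend the table to a total algebra. It contains the table of $K$ and satisfies the narrow equations. Each active run now ends at the counterpart of its final state, which is $\vec z_e$. So the cut equations hold, and the assignment solves $I$. ∎
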